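\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\NS}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The effectivity theorem for $n+3$ points]{A short proof of the effectivity theorem for $\PP^n$ blown-up at $n+3$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

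\begin{abstract}
Brambilla, Dumitrescu and Postinghel characterized by linear inequalities the non-empty linear systems of $\PP^n$ with $n+3$ general multiple points. We give a self-contained proof of their theorem, based on one substitution of variables and one exchange argument for finite sets. The same two tools give the fixed components of every such system and the movable cone of the blow-up. The proof works in any characteristic, for any $n+3$ points in linearly general position.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and general points $p_1,\dots,p_{n+3}\in\PP^n$. The forms of degree $d$ that vanish to order at least $m_i$ at each $p_i$ define a linear system $\LL=\LL_{n,d}(m_1,\dots,m_{n+3})$. The first thing to ask about $\LL$ is whether it is empty. Equivalently, one asks which divisor classes are effective on the blow-up $X$ of the points. The \emph{Effectivity Theorem} of Brambilla, Dumitrescu and Postinghel \cite[Theorem 5.1]{BDP} answers this with a list of linear inequalities, and identifies them with the facets of the effective cone $\Eff_\rr(X)$.

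We first review the known approaches. The proof in \cite{BDP} is an induction on $n$, with a separate argument for the plane. The inductive step is a recursion that alternates projections, Cremona transformations and the removal of quadric cones, and the inequalities are checked again after each move. It relies on earlier non-emptiness results and on a base locus lemma for secant varieties of the rational normal curve.

A second approach starts from the theorem of Castravet and Tevelev \cite{CT} that $2^{n+2}$ explicit divisors generate the effective classes, and indeed the Cox ring, of $X$. Following Mukai \cite{Mukai}, Araujo and Massarenti \cite[Section 3.2]{AM} map these divisors to the odd vertices of a cube, so that $\Eff_\rr(X)$ becomes the cone over a \emph{demihypercube}. The inequalities defining this polytope go back to Jeroslow \cite{Jeroslow}. This is the shortest derivation of the cone that we know, but it takes the generators as given. To decide whether $\LL$ itself, rather than a multiple, is non-empty, one also needs the normality of the polytope, for which see \cite[Proposition 3.12]{DBM}. The movable cone is obtained in \cite{AM} from the work of Bauer and Mukai on parabolic bundles \cite{Bauer,Mukai}.

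On the side of parabolic bundles, Moon and Yoo \cite{MY} decompose effective divisors into level one $\mathfrak{sl}_2$ conformal blocks, and the same inequalities appear in the Rasmussen--Walton criterion for the non-vanishing of conformal blocks (see \cite{Swinarski}). Finally, Laface, Postinghel and Santana S\'anchez \cite{LPS} give a closed formula for the dimension of $\LL$.

In this note we prove the Effectivity Theorem (Theorem \ref{effectivity}) without using any of these results. The geometric input is that a suitably normalized Cremona transformation preserves the configuration of points and reflects two coordinates of the cube (Lemma \ref{cremona}). Every inequality of the theorem is then a reflection of $d\ge0$ or of $m_i\le d$, and so it is necessary. Conversely, a class satisfying the inequalities is visibly a sum of vertices of the cube. An exchange argument (Lemma \ref{exchange}) makes all these vertices odd, and the odd vertices are reflections of an exceptional divisor. There is no induction on $n$ and no study of base loci. The generators, the facets and the normality all come out of this one argument. Applying the two tools once more gives the movable cone (Theorem \ref{movable}), which is \cite[Theorem 5.3]{BDP}.

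Several ideas are borrowed. The coordinates and the linear forms $\rho_T$ below are those of \cite{Mukai,AM}. The Cremona action on $\Pic(X)$ is classical \cite{Dolgachev}; for its realization by involutions of a single variety see \cite{AC,AFKM}. Dumitrescu and Miranda \cite[Section 6.1]{DM} observed that the facets correspond to the Weyl orbits of a general line and of a line through one point. The statement of Lemma \ref{exchange} also follows from \cite{Jeroslow} and \cite{DBM} combined, and exchanges between two sets are familiar as quadratic relations of the binary phylogenetic model \cite{CP}. What we contribute is the direct proof of that lemma, and the resulting short route to both cones.

Section \ref{section cremona} sets up the coordinates and the Cremona symmetry. Section \ref{section exchange} contains the exchange lemma. The effective and movable cones are computed in Section \ref{section cones}.

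\section{Divisor classes and Cremona transformations}\label{section cremona}

We work over an algebraically closed field of any characteristic. We assume only that $n\ge2$ and that no $n+1$ of the points $p_1,\dots,p_{n+3}$ lie on a hyperplane. The letters $I,S,T,U$ denote subsets of $\{1,\dots,n+3\}$. A subset is \emph{even} or \emph{odd} according to its cardinality, and $\sd$ is the symmetric difference.

The hyperplane class $H$ and the exceptional divisors $E_i$ form a basis of $\Pic(X)$. For
$$
D=dH-\sum_{i=1}^{n+3}m_iE_i\in\Pic(X),
$$
the space $H^0(X,D)$ consists of the forms of degree $d$ with multiplicity at least $m_i$ at each $p_i$, the condition being void when $m_i\le0$. We call $D$ \emph{effective} if $h^0(D)>0$. Clearly
\begin{equation}\label{obvious}
D\text{ effective}\quad\Longrightarrow\quad d\ge0\ \text{ and }\ m_i\le d\ \text{ for all }i.
\end{equation}

\subsection{Coordinates on the Picard group}
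Put
$$
M:=\sum_{i=1}^{n+3}m_i,\qquad \delta:=(n+1)d-M,\qquad y_i:=d-m_i.
$$
Then
\begin{equation}\label{sum}
\sum_{i=1}^{n+3}y_i=\delta+2d.
\end{equation}
Hence $(\delta;y_1,\dots,y_{n+3})$ are linear coordinates on $\NS^1(X)=\Pic(X)\otimes\rr$, and $\Pic(X)$ is the set of integer points with $\sum y_i\equiv\delta\pmod 2$.

For a subset $T$, let $w_T$ be the linear involution of $\NS^1(X)$ that replaces $y_i$ by $\delta-y_i$ for $i\in T$ and fixes $\delta$ and the other $y_i$. We have $w_Tw_U=w_{T\sd U}$, and $w_T$ preserves $\Pic(X)$ when $T$ is even. The sum of the $y$-coordinates of $w_TD$ is
\begin{equation}\label{rho}
\rho_T=\rho_T(D):=\sum_{i\notin T}y_i+\sum_{i\in T}(\delta-y_i).
\end{equation}

\subsection{The Cremona involutions}

\begin{lemma}\label{cremona}
If $T$ is even, then $h^0(w_TD)=h^0(D)$ for every $D\in\Pic(X)$.
\end{lemma}

\begin{proof}
An even set is a disjoint union of pairs, so we may assume that $T=\{i,j\}$. By \eqref{sum}, the class $w_TD$ has degree
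$$
d'=d+\delta-y_i-y_j=\sum_{k\notin T}y_k-d.
$$
Its multiplicity at $p_i$ is $d'-(\delta-y_i)=m_j$, and likewise its multiplicity at $p_j$ is $m_i$.

Choose homogeneous coordinates $(x_k)_{k\notin T}$ in which the $n+1$ points $p_k$, $k\notin T$, are the coordinate points. A form of degree $d$ has multiplicity at least $m_k$ at such a point exactly when its degree in $x_k$ is at most $y_k$. Write $p_i=(a_k)$ and $p_j=(b_k)$. All $a_k$ and $b_k$ are non-zero, by linear general position. The Cremona transformation
$$
\Cr\colon (x_k)_{k\notin T}\longmapsto(a_kb_k/x_k)_{k\notin T}
$$
is an automorphism of the open set $\{\prod x_k\ne0\}$, and it interchanges $p_i$ and $p_j$.

For $f\in H^0(X,D)$ set
$$
f^*:=f\big((a_kb_k/x_k)_{k\notin T}\big)\cdot\prod_{k\notin T}x_k^{y_k}.
$$
This operation turns a monomial $\prod x_k^{e_k}$, with $0\le e_k\le y_k$, into a non-zero multiple of $\prod x_k^{y_k-e_k}$. So $f^*$ is a form of degree $d'$ whose degree in $x_k$ is at most $y_k$. Since $\Cr$ interchanges $p_i$ and $p_j$, the form $f^*$ has multiplicity at least $m_j$ at $p_i$ and at least $m_i$ at $p_j$. Thus $f\mapsto f^*$ is a linear injection $H^0(X,D)\to H^0(X,w_TD)$. As $w_T$ is an involution, the two dimensions are equal.
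\end{proof}

For an odd set $S$, let $E_S\in\Pic(X)$ be the class with $\delta=1$, with $y_i=1$ for $i\in S$, and with $y_i=0$ for $i\notin S$. Then $E_{\{i\}}=E_i$, and $w_TE_S=E_{S\sd T}$ for even $T$. Taking $T=S\sd\{1\}$ in Lemma \ref{cremona} gives the following.

\begin{corollary}\label{vertices}
For every odd set $S$ we have $h^0(E_S)=h^0(E_1)=1$.
\end{corollary}

We also write $E_S$ for the unique effective divisor in this class.

\begin{remark}
If $|S|=2t+3$, then
$$
E_S=(t+1)H-(t+1)\sum_{i\notin S}E_i-t\sum_{i\in S}E_i.
$$
These are the generators of \cite{CT}. They are described in \cite[Section 3]{BDP} as cones over secant varieties of the rational normal curve through the points. We will not need this description.
\end{remark}

\section{Exchange lemma}\label{section exchange}

By a \emph{decomposition} of $D\in\Pic(X)$ we mean a list $S_1,\dots,S_\delta$ of subsets, possibly empty or repeated, such that each index $i$ lies in exactly $y_i$ of them. A decomposition exists as soon as $0\le y_i\le\delta$ for all $i$: put $i$ in the first $y_i$ sets. Counting the contribution of each index, we find that
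\begin{equation}\label{distance}
\rho_T(D)=\sum_{a=1}^{\delta}|S_a\sd T|\qquad\text{for every }T.
\end{equation}
If $i\in S_a\sd S_b$, we may move $i$ from the one of these two sets that contains it to the other. We call this \emph{exchanging $i$ between $S_a$ and $S_b$}. The result is again a decomposition of $D$, and both sets have changed parity.

\begin{lemma}[Exchange lemma]\label{exchange}
Assume that $D\in\Pic(X)$ satisfies
\begin{equation}\label{cone}
0\le y_i\le\delta\ \text{ for all }i,\qquad \rho_T\ge\delta\ \text{ for all even }T.
\end{equation}
Then $D$ has a decomposition into odd sets, that is, $D=E_{S_1}+\dots+E_{S_\delta}$.
\end{lemma}

\begin{proof}
Take a decomposition with as few even sets as possible, and suppose that it contains an even set $T$. Every even set in the list equals $T$, because an exchange between two different even sets would make both odd. The number of even sets is even, because $\sum_a|S_a|=\sum_iy_i\equiv\delta\pmod2$. So we may assume that $S_1=S_2=T$.

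The sum \eqref{distance} has $\delta$ terms, its value is at least $\delta$, and its first term is zero. Hence some $S_a\sd T$ contains two distinct indices $i,j$. The set $S_a$ is odd, since it differs from $T$. Exchange $i$ between $S_a$ and $S_1$, and then $j$ between $S_a$ and $S_2$. The three resulting sets
$$
T\sd\{i\},\qquad T\sd\{j\},\qquad S_a\sd\{i,j\}
$$
are all odd. This contradicts minimality.
\end{proof}

\section{Effective and movable cones}\label{section cones}

We state the results in the notation of \cite{BDP}. Write $n=2l+\epsilon$ with $\epsilon\in\{0,1\}$. For a subset $I$ and an integer $t$, put
$$
k_{I,\sigma_t}:=tM+\sum_{i\in I}m_i-\big((n+1)t+|I|-1\big)d=d-t\delta-\sum_{i\in I}y_i.
$$
If $T$ is the complement of $I$, then \eqref{sum} and \eqref{rho} give $\rho_T=2\sum_{i\in I}y_i+(|T|-1)\delta-2d$. Therefore
\begin{equation}\label{dictionary}
2k_{I,\sigma_t}=(|T|-2t-1)\delta-\rho_T.
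\end{equation}

\begin{theorem}[Effectivity Theorem, {\cite[Theorem 5.1]{BDP}}]\label{effectivity}
Let $n\ge2$ and consider the inequalities
\begin{align*}
(A_n)&& m_i&\le d &&\text{for all }i,\\
(B_n)&& M-m_i&\le nd &&\text{for all }i,\\
(C_{n,t})&& k_{I,\sigma_t}&\le0 &&\text{for all $I$ with }|I|=n-2t+1.
\end{align*}
\begin{enumerate}
\item[(I)] A class $D\in\Pic(X)$ is effective if and only if it satisfies $(A_n)$, $(B_n)$ and $(C_{n,t})$ for $-1\le t\le l+\epsilon$. When all $m_i\ge0$, the system $\LL_{n,d}(m_1,\dots,m_{n+3})$ is non-empty if and only if $(A_n)$, $(B_n)$ and $(C_{n,t})$ hold for $1\le t\le l+\epsilon$.
\item[(II)] The inequalities $(A_n)$, $(B_n)$ and $(C_{n,t})$, $-1\le t\le l+\epsilon$, define $\Eff_\rr(X)$, and they correspond bijectively to its facets.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{effectivity}, part (I)]
Condition $(A_n)$ says that $y_i\ge0$. Condition $(B_n)$ says that $y_i\le\delta$, since $\delta-y_i=nd-M+m_i$. By \eqref{dictionary}, condition $(C_{n,t})$ says that $\rho_T\ge\delta$ whenever $|T|=2t+2$. As $t$ runs from $-1$ to $l+\epsilon$, these $T$ run over all even sets. So the full list of inequalities is exactly \eqref{cone}.

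\smallskip
\emph{Necessity.} Let $D$ be effective and let $T$ be even. By Lemma \ref{cremona} the class $w_TD$ is effective, so it satisfies \eqref{obvious}. Its degree is $(\rho_T-\delta)/2$ by \eqref{sum}, whence $\rho_T\ge\delta$. Its $y$-coordinates are non-negative, which gives $y_i\ge0$ when $T=\emptyset$, and $y_i\le\delta$ when $T$ is a pair containing $i$.

\smallskip
\emph{Sufficiency.} If $D$ satisfies \eqref{cone}, then by Lemma \ref{exchange} it is a sum of classes $E_S$ (the empty sum if $\delta=0$). These are effective by Corollary \ref{vertices}.

\smallskip
Finally, $(C_{n,-1})$ reads $d\ge0$, and $(C_{n,0})$ reads $M-m_i-m_j\le nd$ for $i\ne j$. When all $m_i\ge0$, these follow from $(A_n)$ and $(B_n)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effectivity}, part (II)]
The real cone defined by \eqref{cone} is rational polyhedral, so it is generated by its points in $\Pic(X)$. By part (I) it equals $\Eff_\rr(X)$. It has full dimension, since it contains $H$ and the $E_i$. It remains to show that no inequality is redundant. For each one we give a point of $\NS^1(X)$ that violates it and satisfies all the others.

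For $\rho_T\ge\delta$, take $\delta=1$ and let $y$ be the indicator vector of $T$. Then $\rho_T=0$, while $\rho_U=|T\sd U|\ge2$ for every other even set $U$.

For $y_i\ge0$, take $\delta=2$, $y_i=-1$, and $y_j=1$ for $j\ne i$. For $y_i\le\delta$, take the same point with $y_i=3$. In both cases $\rho_U\ge(n+2)-1\ge\delta$ for every $U$.
\end{proof}

\subsection{Fixed components and the movable cone}

For an odd set $S$ put
$$
k_S=k_S(D):=\delta-\tfrac12\rho_S.
$$
If $|S|=2t+3$ and $I$ is the complement of $S$, then $|I|=n-2t$, and $k_S=k_{I,\sigma_t}$ by \eqref{dictionary}. In particular $k_{\{1\}}=-m_1$.

The next statement contains the divisorial case, for $n+3$ points, of the base locus lemma \cite[Lemma 4.1]{BDP}. The argument for the lower bound is standard; compare \cite[Lemma 5.4]{DZ}.

\begin{proposition}\label{fixed}
If $D$ is effective, the fixed divisor of $|D|$ is $\sum_{S\text{ odd}}\max(k_S,0)\,E_S$.
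\end{proposition}

\begin{proof}
By \eqref{cone}, every non-zero effective divisor has $\delta\ge1$. The divisors $E_S$ have $\delta=1$ and distinct classes, so they are distinct prime divisors. By Lemma \ref{exchange} some member of $|D|$ is a sum of them, so no other prime divisor is fixed. Fix an odd set $S$, and let $\mu$ be the multiplicity of $E_S$ in the fixed divisor.

\smallskip
\emph{Lower bound.} Suppose that $k:=k_S(D)>0$, and let $T=S\sd\{1\}$. Then $k_{\{1\}}(w_TD)=k$, so the class $w_TD$ has $m_1=-k$. Thus neither $w_TD$ nor $w_TD-kE_1$ imposes a condition at $p_1$, and $h^0(w_TD-kE_1)=h^0(w_TD)$. Lemma \ref{cremona} gives $h^0(D-kE_S)=h^0(D)$, that is, $\mu\ge k$.

\smallskip
\emph{Upper bound.} Choose a decomposition of $D$ into odd sets in which the number $r$ of copies of $S$ is minimal. Then $\mu\le r$, so we may assume that $r>0$. Suppose that $|S_a\sd S|\ge4$ for some $a$. Exchanging two indices between $S_a$ and a copy of $S$ then gives two odd sets, both different from $S$, which contradicts minimality. Since $|S_a\sd S|$ is always even, it equals $2$ for each of the $\delta-r$ sets $S_a\ne S$. Now \eqref{distance} gives $\rho_S=2(\delta-r)$, that is, $r=k_S$.
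\end{proof}

The \emph{movable cone} $\Mov(X)$ is generated by the effective classes $D$ such that $|D|$ has no fixed component.

\begin{theorem}[{\cite[Theorem 5.3]{BDP}}]\label{movable}
For $n\ge2$, the cone $\Mov(X)$ is defined by $(A_n)$, $(B_n)$ and
$$
(D_{n,t})\qquad k_{I,\sigma_t}\le0\quad\text{for all $I$ with }|I|=n-2t,\quad -1\le t\le l+\epsilon.
$$
\end{theorem}

\begin{proof}
The inequalities say that $0\le y_i\le\delta$ for all $i$ and that $\rho_S\ge2\delta$ for all odd $S$. They imply \eqref{cone}, because for even $T$ we have
$$
\rho_T\ge\rho_{T\sd\{1\}}-|\delta-2y_1|\ge2\delta-\delta=\delta.
$$
By Theorem \ref{effectivity} and Proposition \ref{fixed}, their solutions in $\Pic(X)$ are exactly the effective classes without fixed components. The cone they define is rational polyhedral, so it is generated by these solutions.
\end{proof}

\begin{example}
Take the system $\LL_{4,10}(9,7,7,7,5,5,5)$ of \cite[Section 6]{BDP}. Here $\delta=5$ and $y=(1,3,3,3,5,5,5)$. Omitting braces and commas, a decomposition into odd sets is
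$$
12567,\quad 23567,\quad 24567,\quad 34567,\quad 34567.
$$
So the system contains a sum of five quadrics. We have $k_{12567}=-1$ and $k_{23567}=k_{24567}=k_{34567}=1$. Hence the fixed divisor is $E_{23567}+E_{24567}+E_{34567}$, and the moving part is $\LL_{4,4}(3,3,3,3,2,2,2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and C. Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. 21 (2017); arXiv:1602.02372.

\bibitem{AFKM} C. Araujo, T. Fassarella, I. Kaur and A. Massarenti, \emph{On automorphisms of moduli spaces of parabolic vector bundles}, Int. Math. Res. Not. (2021).

\bibitem{AM} C. Araujo and A. Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. Lond. Math. Soc. 113 (2016); arXiv:1505.02460.

\bibitem{Bauer} S. Bauer, \emph{Parabolic bundles, elliptic surfaces and $SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. 290 (1991), 509--526.

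\bibitem{BDP} M. C. Brambilla, O. Dumitrescu and E. Postinghel, \emph{On the effective cone of $\PP^n$ blown-up at $n+3$ points}, Exp. Math. 25 (2016), 452--465; arXiv:1501.04094.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006), 1479--1498.

\bibitem{CP} J. Chifman and S. Petrovi\'c, \emph{Toric ideals of phylogenetic invariants for the general group-based model on claw trees $K_{1,n}$}, arXiv:math/0702368.

\bibitem{Dolgachev} I. Dolgachev, \emph{Weyl groups and Cremona transformations}, in: Singularities, Part 1, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983, 283--294.

\bibitem{DBM} M. Donten-Bury and M. Micha{\l}ek, \emph{Phylogenetic invariants for group-based models}, arXiv:1011.3236.

\bibitem{DM} O. Dumitrescu and R. Miranda, \emph{On $(i)$-curves in blowups of $\PP^r$}, arXiv:2104.14141.

\bibitem{DZ} O. Dumitrescu and Y. Zhang, \emph{On Weyl divisors on blow-ups of products of projective spaces}, arXiv:2612.08319.

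\bibitem{Jeroslow} R. G. Jeroslow, \emph{On defining sets of vertices of the hypercube by linear inequalities}, Discrete Math. 11 (1975), 119--124.

\bibitem{LPS} A. Laface, E. Postinghel and L. J. Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, arXiv:2205.04184.

\bibitem{MY} H.-B. Moon and S.-B. Yoo, \emph{Birational geometry of the moduli space of rank 2 parabolic vector bundles on a rational curve}, arXiv:1409.6263.

\bibitem{Mukai} S. Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS Preprint 1502 (2005).

\bibitem{Swinarski} D. Swinarski, \emph{$\mathfrak{sl}_2$ conformal block divisors and the nef cone of $\overline{M}_{0,n}$}, arXiv:1107.5331.

\end{thebibliography}

\end{document}
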